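\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\F{\mathbb{F}}
\def\E{\mathbb{E}}\def\K{\mathbb{K}}
\def\DD{\mathcal{D}}\def\KK{\mathcal{K}}\def\HH{\mathcal{H}}
\def\a{\alpha}\def\la{\lambda}
\def\Fr{\operatorname{Fr}}\def\Tor{\operatorname{Tor}}\def\GL{\operatorname{GL}}

\begin{document}

\title[Thurston norm, trees and twisted Alexander polynomials]
{The Thurston norm, actions on trees and twisted Alexander polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An action of a 3--manifold group on a tree has embedded dual surfaces. Their least complexity generalizes the Thurston norm, which is the case of translations of a line. We attach twisted Alexander polynomials to such an action and show that their degrees bound this complexity from below, extending a theorem of Friedl and Kim.

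For irreducible manifolds other than the solid torus we prove that the bounds are sharp. Over a suitable skew field this holds for every action. If the edge stabilizers are separable, then a representation with finite image over any given field suffices, and an example shows that this hypothesis cannot be omitted. In particular twisted Alexander polynomials detect whether a surface of negative Euler characteristic, separating or not, is incompressible.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Definitions and history}
Let $M$ be a 3--manifold with empty or toroidal boundary and let $\pi=\pi_1(M)$. For a surface $S$ with components $S_i$ put $\chi_-(S)=\sum\max\{-\chi(S_i),0\}$. The Thurston norm $\|\phi\|_T$ of $\phi\in H^1(M;\Z)$ is the least value of $\chi_-$ on the surfaces dual to $\phi$ \cite{Th86}. Extending work of McMullen \cite{Mc02}, Friedl and Kim \cite[Theorem 1.1]{FK06} proved that
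\begin{equation}\label{fk}
\|\phi\|_T\geq \tfrac1k\deg\tau(M,\phi,\a)
\end{equation}
for $\phi\neq0$ and every $k$--dimensional representation $\a$ whose twisted Alexander polynomial is non--zero. Friedl \cite{Fr07} extended this to skew fields. For irreducible $M\neq S^1\times D^2$, Friedl--Vidussi \cite{FV15} and Friedl--Nagel \cite{FN15} found representations with finite image which give equality.

These results only see the homology class of a surface. They give no information about separating surfaces, or about rational homology spheres. The object which is dual to a general surface is an action on a tree.

A \emph{$\pi$--tree} is a simplicial tree on which $\pi$ acts without inversions and with finite quotient. A properly embedded two--sided surface $S\subset M$ defines a $\pi$--tree $A_S$. Its edges are the components of the preimage $\tilde S$ in the universal cover $\tilde M$, and its vertices are the components of $\tilde M\setminus\tilde S$. We say that $S$ is \emph{dual} to a $\pi$--tree $A$ if there is an equivariant map $A_S\to A$ taking edges to edges. Dual surfaces always exist (cf. \cite{CS83}), and we define the \emph{Thurston norm of $A$} by
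\[ \|A\|_T=\min\{\chi_-(S)\mid S\mbox{ dual to }A\}.\]
If $A_\phi$ is the line on which $g$ translates by $\phi(g)$, then $\|A_\phi\|_T=\|\phi\|_T$.

In this paper we extend both (\ref{fk}) and its sharpness from lines to arbitrary trees. The closest earlier work that we know of concerns the surfaces given by ideal points of character varieties. Under hypotheses on such a surface, B\'enard \cite{Be16} bounds the vanishing order of the adjoint torsion form in terms of its Euler characteristic; see also \cite{Be17,Kit14}.

\subsection{Twisted Alexander polynomials of a tree}
Let $\F$ be a field or a skew field, let $V=\F^k$, and let $t$ be a central variable. Consider a representation $\a:\pi\to\GL(V)$ and subspaces $W_e\subset V$, indexed by the oriented edges of $A$, such that
\[ W_{ge}=\a(g)W_e\quad\mbox{and}\quad V=W_e\oplus W_{\bar e}.\]
Let $b_e$ be the automorphism of $V[t^{\pm1}]$ which multiplies $W_e$ by $t$ and $W_{\bar e}$ by $t^{-1}$. We call these data a \emph{representation of $(\pi,A)$} if any two oriented edges satisfy
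\[ b_e=b_{e'}\quad\mbox{or}\quad V=W_e\oplus W_{e'}.\]
Fix a vertex $x_0$. If $e_1,\dots,e_n$ is a path from $x_0$ to $gx_0$, put
\[ \a_A(g)=b_{e_1}\cdots b_{e_n}\,\a(g).\]
This is a representation of $\pi$ on $V[t^{\pm1}]$, whose conjugacy class does not depend on $x_0$. It is a bending of $\a$ in the sense of Johnson and Millson \cite{JM87}.

Suppose that all the modules $H_i=H_i(M;V[t^{\pm1}])$ twisted by $\a_A$ are torsion. We then say that the Reidemeister torsion $\tau(M,A,\a)$ is \emph{defined}, and its degree is
\[ \deg\tau(M,A,\a)=\dim_\F H_1-\dim_\F H_0-\dim_\F H_2.\]
Over a field the orders $\Delta_i$ of the $H_i$ are the \emph{twisted Alexander polynomials} of $(M,A,\a)$, and $\tau=\Delta_1/\Delta_0\Delta_2$. If $A=A_\phi$ and $W_e=V$ for the positive edges, then $\a_A=\a\otimes t^\phi$ and we recover the usual invariants.

\subsection{Lower bounds on the Thurston norm}
Our first result contains (\ref{fk}).

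\begin{theorem}\label{thm:bound}
Let $A$ be a $\pi$--tree and let $\a$ be a $k$--dimensional representation of $(\pi,A)$ such that $\tau(M,A,\a)$ is defined. Then
\[ \|A\|_T\geq\frac1k\deg\tau(M,A,\a).\]
\end{theorem}

\subsection{Sharpness}
We call $\a$ \emph{sharp} if $\tau(M,A,\a)$ is defined and equality holds in Theorem \ref{thm:bound}. The next two theorems are the main results of the paper.

\begin{theorem}\label{thm:skew}
Let $M\neq S^1\times D^2$ be irreducible and let $A$ be any $\pi$--tree without a fixed vertex. Then $(\pi,A)$ has a sharp representation over a skew field.
\end{theorem}

A subgroup is \emph{separable} if it is an intersection of subgroups of finite index.

\begin{theorem}\label{thm:finite}
Assume in addition that the edge stabilizers of $A$ are separable in $\pi$. Then over every field $(\pi,A)$ has a sharp representation with finite image.
\end{theorem}

Equality in (\ref{fk}) certifies that a surface is minimal in its homology class. We can now certify that a surface is incompressible.

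\begin{corollary}\label{cor:inc}
Let $M$ be irreducible and let $S\subset M$ be a non--empty two--sided properly embedded surface whose components have negative Euler characteristic. Let $\F$ be a field. Then $S$ is incompressible if and only if
\[\deg\tau(M,A_S,\a)=-k\chi(S)\]
for some representation $\a$ of $(\pi,A_S)$ over $\F$ with finite image, where $k$ is the dimension of $\a$.
\end{corollary}

\subsection{Outline of the paper}
We prove Theorem \ref{thm:bound} in Section \ref{sec:bound}. Equality turns out to be a homological condition on the pieces of $M$ cut along a minimal dual surface. For a line the pieces are sutured manifolds, and the condition is the one studied in \cite{FK13,AD15}. For a tree the two sides $R_\pm$ are replaced by any number of `colors'.

Section \ref{sec:color} deals with the topology of colored manifolds. Section \ref{sec:acyclic} contains the central vanishing theorem, which rests on the fact that a certain space of cocycles is closed under pointwise multiplication. This theorem is an analogue of the Lov\'asz--Cherkassky theorem on paths between terminals in a graph, and the device of representing terminals by lines in a plane comes from that subject (cf. \cite[Chapter 73]{Sch03}). We prove the sharpness results in Section \ref{sec:sharp}. Section \ref{sec:ex} has two examples, the second of which shows that Theorem \ref{thm:skew} is false over commutative fields.

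\medskip
\noindent{\bf Notations and conventions:} Apart from covering spaces and submanifolds, 3--manifolds are compact, connected and oriented. Incompressible surfaces have no sphere components. Seifert manifolds and Sol manifolds count as graph manifolds. We use two deep results throughout.

\begin{itemize}
\item[(V)] Let $Z$ be irreducible with empty or toroidal boundary, and not a closed graph manifold. Then $\pi_1(Z)$ has a finite index subgroup which is RFRS and embeds in a right--angled Artin group \cite{Ag13,Li13,PW18,Wi21}. Every class in $H^1(Z;\Z)$ becomes a limit of rational fibered classes in some finite cover \cite{Ag08}. See \cite{AFW15} for an account.
\item[(G)] The Thurston norm on $H_2(Z)$ or $H_2(Z,\partial Z)$ is multiplicative under finite covers, and it does not change if singular surfaces are allowed \cite[Corollaries 6.13 and 6.18]{Ga83}.
\end{itemize}

\section{Proof of Theorem \ref{thm:bound}}\label{sec:bound}

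Let $S\neq\emptyset$ be a two--sided surface and let $\a$ be a representation of $(\pi,A_S)$. The components $N$ of $M$ cut along $S$ are the \emph{pieces}. Write $\tilde S_e$ for the component of $\tilde S$ given by an oriented edge $e$. The $\a$--twisted chain complex of $S$ is the complex of coinvariants
\[ C_*(S;V)=\Big(\bigoplus_e C_*(\tilde S_e)\otimes W_e\Big)_\pi,\]
where $e$ runs over all oriented edges. Including $\tilde S_e$ into the component at the initial, respectively terminal, vertex of $e$ gives injective chain maps
\[ j,\,j':C_*(S;V)\to\bigoplus_N C_*(N;V).\]
We write their cokernels as $\bigoplus_NE(N)$ and $\bigoplus_NE'(N)$. The \emph{colors} of a piece are the maps $b_e$, where $e$ starts at a chosen vertex lying over it.

\begin{proposition}\label{prop:mv}
\begin{enumerate}
\item If all $E(N)$ and $E'(N)$ are acyclic, then $\tau(M,A_S,\a)$ is defined and has degree $-k\chi(S)$.
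\item Assume that $\tau(M,A_S,\a)$ is defined and that every piece has at least two colors. Then its degree is at most $-k\chi(S)$. If equality holds, then all $E(N)$ and $E'(N)$ are acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
Over the component of $\tilde M\setminus\tilde S$ at a vertex $x$, change coordinates by the product of the $b_e$ along a path from $x_0$ to $x$. This turns $\a_A$ into $\a$, and the transition map across $\tilde S_e$ is $b_e$. As in \cite{FK06} we obtain a Mayer--Vietoris sequence
\[ \to H_i(S;V)[t^{\pm1}]\xrightarrow{j'-tj}\bigoplus_NH_i(N;V)[t^{\pm1}]\to H_i(M;V[t^{\pm1}])\to .\]
So the torsion is defined exactly when each $j'-tj$ is an injection between modules of the same rank $n_i=\dim H_i(S;V)$. Its cokernel is then $H_i(M;V[t^{\pm1}])$.

This cokernel has dimension $n_i$ if $j$ and $j'$ are invertible on $H_i$, and smaller dimension otherwise. Indeed, if $jv=0$ with $v\neq0$, then $j'v\neq0$, and we can divide source and target by $v$ and $j'v$ without changing the kernel or the cokernel. The same holds with $j$ and $j'$ exchanged. Since $n_1-n_0-n_2=-k\chi(S)$, part (1) follows, and for (2) it suffices to show that $j$ and $j'$ are onto on $H_0$ and injective on $H_2$.

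At each vertex two of the outgoing subspaces $W_e$ are complementary. They span $V$, so $j$ is onto on $H_0$. An element of its kernel on $H_2$ is the boundary of a relative 3--cycle. On each piece this cycle is given by one vector, which lies in all the outgoing $W_e$ and is therefore zero. The argument for $j'$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $S$ be dual to $A$ with $\chi_-(S)=\|A\|_T$, and pull the $W_e$ back to $A_S$. Replace $S$ by two parallel copies. This replaces $t$ by $t^2$ and so doubles the degree. The pieces now fall into two classes, with adjacent pieces in different classes.

Suppose that a piece $N$ has only one color. Delete the components of the surface which bound $N$, and take $x_0$ in the other class. The bent representation does not change, because a path through a vertex over $N$ contributes $b_e^{-1}b_{e'}=1$. The pieces still fall into two classes.

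Repeating this we reach a surface $S'$ with $\chi_-(S')\leq2\|A\|_T$ which is empty or satisfies the hypothesis of Proposition \ref{prop:mv}(2). In the first case the homology is both free and torsion, so the degree is zero. In the second case $2\deg\tau(M,A,\a)\leq-k\chi(S')\leq2k\|A\|_T$.
\end{proof}

\section{Colored manifolds}\label{sec:color}

\subsection{Taut colorings}
In this section and the next, $Y$ is an irreducible 3--manifold with non--empty incompressible boundary, $G=\pi_1(Y)$, and $X$ is the universal cover of $Y$. The components of $\partial X$ are planes. A \emph{coloring} is a $G$--invariant equivalence relation on the set of planes. Its classes are the \emph{colors}, and it is \emph{finite} if there are finitely many of them.

A \emph{region} is a compact submanifold $U\subset Y$ of codimension zero whose boundary is the disjoint union of some components of $\partial Y$ and a closed surface $\Fr U$ in the interior. It is \emph{monochromatic} if each component of its preimage in $X$ meets planes of at most one color. A coloring is \emph{taut} if
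\[ \chi_-(\Fr U)\geq\chi_-(U\cap\partial Y)\quad\mbox{for all monochromatic regions }U.\]

Let $B$ be a non--empty union of components of $\partial Y$. A \emph{$B$--region} is a region $U$ with $U\cap\partial Y=B$. Let $m(B)$ be the least value of $\chi_-(\Fr U)$ on the $B$--regions, and call those which attain it \emph{minimizers}. Then $m(B)$ is the Thurston norm of $[B]\in H_2(Y)$. Indeed, a closed oriented surface homologous to $B$ cobounds an integral 3--chain with $B$, and the set where this chain is positive is a $B$--region.

Given a color $c$ of a finite coloring, let $Y_c$ be the quotient of $X$ by the stabilizer of $c$, and let $B_c\subset\partial Y_c$ be the image of the planes of color $c$. The projection to $Y$ is injective on $B_c$.

\begin{proposition}\label{prop:taut}
\begin{enumerate}
\item A finite coloring is taut if and only if $m(B_c)=\chi_-(B_c)$ in $Y_c$ for every color $c$.
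\item Let $\sim_1,\sim_2,\dots$ be finite colorings, each refining the previous one. If their intersection is taut, then $\sim_n$ is taut for all large $n$.
\end{enumerate}
\end{proposition}

\subsection{Innermost minimizers}
A $B$--region is \emph{good} if its frontier is incompressible and each of its components meets $B$.

Let $U$ be a good $B$--region or $U=Y$. From a minimizer $W\subset U\setminus\Fr U$ we obtain a good minimizer $W'\subset U\setminus\Fr U$ as follows. Compress the frontier as long as possible. Whenever there is a sphere component, add or remove the ball which it bounds, so that the sphere disappears. Finally discard the components which miss $B$. All this can be done in $U$, which is irreducible and $\pi_1$--injective. Only tori are compressed, because $W$ is a minimizer. We call this \emph{cleaning}, and note:
\begin{itemize}
\item[($*$)] each component of $\Fr W'$ is isotopic to a component of $\Fr W$, and each path in $W'$ with ends on $B$ is homotopic into $W$ relative to its ends.
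\end{itemize}

A good minimizer $U$ is \emph{innermost} if every good minimizer in $U\setminus\Fr U$ is obtained from $U$ by removing a collar of $\Fr U$.

\begin{lemma}\label{lem:inner}
Every good minimizer contains an innermost one.
\end{lemma}

\begin{proof}
Otherwise there is an infinite chain $U_1\supset U_2\supset\cdots$ of good minimizers with disjoint frontiers, in which no step is the removal of a collar. By the Kneser--Haken finiteness theorem, all components of the closure of $U_i\setminus U_{i+1}$ are products for large $i$. None has both ends on $\Fr U_i$, since each component of $U_i$ meets $B$. So one of them has both ends on $\Fr U_{i+1}$. Hence the number of components of $U_i$ plus the first Betti number of the dual graph of $\Fr U_i$ increases strictly with $i$. But this sum is at most $b_0(B)+b_1(Y)$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $U$ be an innermost minimizer for $B$. Let $U'$ be a good minimizer for $B'$, where $B'=B$ or $B'\cap B=\emptyset$. Then each component of $\Fr U$ can be isotoped off $\Fr U'$. If $B'=B$, then each path in $U$ with ends on $B$ is homotopic into $U'$ relative to its ends.
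\end{lemma}

\begin{proof}
Isotope $U'$ so that the frontiers meet transversely in curves which are essential in both. If $B'=B$, consider $W=U\cap U'$ and $U\cup U'$. Otherwise consider the closures $W$ of $U\setminus U'$ and of $U'\setminus U$. In each case we have a $B$--region and a $B'$--region.

Their frontiers are assembled from the parts into which the curves cut $\Fr U$ and $\Fr U'$, and each part is used once. No part is a disk, so no sphere arises and the total complexity is $m(B)+m(B')$. Thus $W$ is a minimizer. Shrink it away from both frontiers and clean it in $U$. The result differs from $U$ by a collar, and the lemma follows from ($*$).
\end{proof}

Least area surfaces are used in the next proof much as in \cite{Ed84}.

\begin{lemma}\label{lem:embed}
Let $c$ be a color of a finite coloring. Then $B_c\subset Y_c$ has a good minimizer which projects injectively to $Y$. Its image is monochromatic.
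\end{lemma}

\begin{proof}
Let $Y'\to Y$ be the regular cover given by the action on the colors, with deck group $Q$. Let $B\subset\partial Y'$ consist of the components of color $c$, and let $U$ be an innermost minimizer for $B$. Each translate $qB$ is equal to or disjoint from $B$. By Lemma \ref{lem:cross} any two components of the surfaces $q\Fr U$ are disjoint up to isotopy.

Give $Y'$ a $Q$--invariant metric which is a product near the boundary. By \cite[Theorems 5.1 and 6.2]{FHS83}, a least area map homotopic to a two--sided incompressible embedding has embedded image, and two such maps which are disjoint up to homotopy have equal or disjoint images. So least area representatives of the components of $\Fr U$, together with their translates, form a $Q$--invariant embedded surface. The frontiers of sufficiently many nested regular neighborhoods of it form a two--sided incompressible $Q$--invariant surface $\Sigma$ such that $\Fr U$ is isotopic to a union of components of $\Sigma$.

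Now consider only regions with frontier in $\Sigma$. These are sets of vertices in the dual graph of $\Sigma$, and $f(U)=\chi_-(\Fr U)$ is a cut function with non--negative weights. Therefore $f(U_1)+f(U_2)$ is at least
\[ f(U_1\cap U_2)+f(U_1\cup U_2)\quad\mbox{and at least}\quad f(U_1\setminus U_2)+f(U_2\setminus U_1).\]
By the first inequality there is a unique smallest minimizer $U_0$ for $B$ of this kind. It is good and invariant under the stabilizer of $c$. If $qB\neq B$, then the second inequality shows that $U_0\setminus qU_0$ is a minimizer, so $U_0$ and $qU_0$ have no vertex in common.

Shrink $U_0$ slightly and equivariantly. Its image in $Y_c$ is a good $B_c$--region which injects into $Y$. It is a minimizer, because every $B_c$--region pulls back to a $B$--region.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:taut}]
(1) A taut coloring satisfies the condition by Lemma \ref{lem:embed}. Conversely, a connected monochromatic region which violates tautness lifts to some $Y_c$, meeting the boundary only in $B_c$. Adding collars of the other components of $B_c$ shows that $m(B_c)<\chi_-(B_c)$.

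(2) There are finitely many orbits of planes, so it suffices to consider the $\sim_n$--color $c_n$ of one plane. Write $Y_n=Y_{c_n}$ and $B_n=B_{c_n}$. For large $n$ the image $B$ of $B_n$ in $Y$ does not depend on $n$. Let $C_n\subset Y_n$ be given by Lemma \ref{lem:embed}. For $r\geq n$ the region $C_r$ projects injectively to a good $B_n$--region. So $m(B_n)$ is non--decreasing. It is at most $\chi_-(B)$, hence eventually constant.

Take $n$ in this range and an innermost minimizer $U\subset C_n$. For $r\geq n$ the image of $C_r$ is a good minimizer in $Y_n$. By Lemma \ref{lem:cross} each path in $U$ with ends on $B_n$ is homotopic into it. Thus the image of $U$ in $Y$ is monochromatic for every $\sim_r$, and therefore for their intersection. This gives $m(B_n)=\chi_-(\Fr U)\geq\chi_-(B)$.
\end{proof}

\section{A vanishing theorem for taut colorings}\label{sec:acyclic}

\subsection{Skew fields of series}
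Let a group $\Gamma$ act on a field $\E$, and let $\E*\Gamma$ be the skew group ring. If $\Gamma$ is bi--ordered, then the series $\sum a_gg$ with well--ordered support form the Malcev--Neumann skew field $\E((\Gamma))$. Let $\DD_\Gamma$ be the skew subfield generated by $\E*\Gamma$. Subgroups of right--angled Artin groups are residually torsion--free nilpotent, hence bi--orderable. We need three facts. In the last two the action on $\E$ is trivial, and $C$ is a bounded complex of finitely generated free $\E[\Gamma]$--modules.

\begin{itemize}
\item[(D1)] Let $\E*\Gamma\to\K$ be a homomorphism to a skew field. Suppose that for every subgroup $F$, elements of distinct cosets $Fg$ are linearly independent over the skew field generated by $\E*F$. Then the image of $\E*\Gamma$ generates a copy of $\DD_\Gamma$ \cite{Hu70}. In particular $\DD_\Gamma$ does not depend on the order.
\item[(D2)] If $\Gamma$ embeds in a right--angled Artin group and $\E[\Gamma]\to L$ is a homomorphism to a field, then $\dim H_i(\DD_\Gamma\otimes C)\leq\dim H_i(L\otimes C)$. This is the universality of $\DD_\Gamma$ \cite[Corollary 1.3]{JZ21}.
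\item[(D3)] Let $\Gamma$ be non--trivial, finitely generated and RFRS. If $\DD_\Gamma\otimes C$ is acyclic, then there are a finite index subgroup $\Gamma'$ and a homomorphism $\psi:\Gamma'\to\Z$ such that $C$ is acyclic over the Novikov ring of $\psi$, and hence over $\E(z)$ with $g\mapsto z^{\psi(g)}$. See \cite[Theorem 5.2]{Ki20}, and \cite{JZ21,Fi21} for arbitrary fields.
\end{itemize}

For a virtually bi--orderable group we call a finite free complex \emph{$\DD$--acyclic} if it is acyclic over $\DD_\Gamma$ for a bi--orderable subgroup $\Gamma$ of finite index. The choice of $\Gamma$ is immaterial, since $\E((\Gamma))=\E((\Gamma'))\otimes_{\E*\Gamma'}\E*\Gamma$ when $\Gamma'$ has finite index in $\Gamma$. Extensions of skew fields preserve ranks. So the property is unaffected by enlarging $\E$, and by inducing to a virtually bi--orderable group. The chain complexes of $\pi_1$--injective circles, annuli and tori are $\DD$--acyclic.

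Now let $Y$ be colored and let $\la$ assign an element of $\E$ to each color. We put
\[ E(Y,\la)=C_*(X;\E^2)\Big/\bigoplus_{\mbox{\scriptsize planes }D}C_*(D;\E)\cdot(1,\la(D)).\]

\begin{theorem}\label{thm:acyclic}
If the coloring is taut, then $E(Y,\la)$ is $\DD$--acyclic in each of the following cases.
\begin{enumerate}
\item The coloring is finite and $\la$ is injective. Here we use the subgroup of $G$ which preserves every color, acting trivially on $\E$.
\item The values of $\la$ are independent indeterminates over a field $\F$, and $G$ acts on $\E=\F(\la)$ by permuting them.
\end{enumerate}
\end{theorem}

Let $Z$ be obtained from the double $Y\cup\bar Y$ by removing a neighborhood of a homotopically non--trivial knot in $\bar Y$. Then $Z$ is irreducible, its boundary is a torus, and $G\subset\pi_1(Z)$. By (V), $G$ has a finite index subgroup which embeds in a right--angled Artin group and in a free--by--cyclic group. In particular the theorem makes sense.

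\subsection{Two lemmas}
In this subsection we assume that $G$ itself has these two embeddings and acts trivially on $\E$. We regard $\KK=\E((G))$ as a left $G$--module and a right $\KK$--vector space.

\begin{lemma}\label{lem:tor}
For the diagonal action, $H^2(Y,\partial Y;\KK\otimes_\E\KK)=0$.
\end{lemma}

\begin{proof}
Since $Y$ is aspherical, duality identifies this group with $\Tor_1^{\E[G]}(\KK,\KK)$, where $g$ acts on the first entry from the right as multiplication by $g^{-1}$ from the left. By (D1) the map $g\mapsto g^{-1}$ extends to an anti--automorphism of $\DD_G$. So both entries are sums of copies of $\DD_G$, and it suffices to show that $\Tor_1^{\E[G]}(\DD_G,\DD_G)=0$.

For a free group $F$ the skew field $\DD_F$ is the universal field of fractions of the fir $\E[F]$ \cite{Le74}. It is therefore a universal localization \cite{Co95}, and so $\Tor_1^{\E[F]}(\DD_F,\DD_F)=0$ \cite{BD78}. Now let $F\subset G$ be free and normal with $G/F\cong\Z$. Then $R=\DD_F\otimes_{\E[F]}\E[G]$ is a skew Laurent polynomial ring, and $\DD_G$ is its Ore localization. Ore localizations are flat, so
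\[ \Tor_1^{\E[G]}(\DD_G,\DD_G)=\DD_G\otimes_R\Tor_1^{\E[F]}(\DD_F,\DD_G)=0.\qedhere\]
\end{proof}

The second lemma is a version of the known sharpness of (\ref{fk}).

\begin{lemma}\label{lem:one}
If $\emptyset\neq B\neq\partial Y$ and $m(B)=\chi_-(B)$, then $H^1(Y,\partial Y\setminus B;\KK)=0$.
\end{lemma}

\begin{proof}
The surface $B$ is norm minimizing in $H_2(Z,\partial Z)$. Indeed, a competitor can be closed up by disks and annuli along $\partial Z$ and then folded into $Y$, where (G) applies. By (V) there is a finite cover $Z'$ in which the class $\phi$ dual to the preimage $B'$ of $B$ is a limit of fibered classes.

Let $H=H_1(Z')/\mbox{torsion}$ and let $\theta$ be the tautological character with values in the field $\E(H)$. The torsion $\tau(Z',\psi,\theta)$ is obtained from one non--zero element of $\E(H)$ by the substitution $h\mapsto ht^{\psi(h)}$. So its degree extends to a continuous homogeneous function of $\psi$. For fibered $\psi$ it equals $\|\psi\|_T$ \cite[Theorem 1.2]{FK06}. With (G) we get $\deg\tau(Z',\phi,\theta)=-\chi(B')$.

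Let $N$ be $Z'$ cut along $B'$. Since $B\neq\partial Y$, every component of $N$ meets both copies of $B'$. Proposition \ref{prop:mv}(2) gives $H_*(N,B';\theta)=0$, where we take the copy of $B'$ in the preimage $Y'$ of $Y$. As $H_3(N,Y';\theta)=0$, we obtain $H_2(Y',B';\theta)=0$. Applying (D2) to a component of $Y'$ yields $H_2(Y,B;\KK)=0$. The lemma follows by duality.
\end{proof}

\subsection{Finite colorings}
\begin{proof}[Proof of Theorem \ref{thm:acyclic}(1)]
Pass to a finite cover, so that $G$ preserves every color and the two lemmas apply. Let $B_c\subset\partial Y$ consist of the components of color $c$. By Proposition \ref{prop:taut}(1) and (G) we have $m(B_c)=\chi_-(B_c)$. If there is only one color, then $\partial Y$ consists of tori and $Y$ is virtually fibered. In this case $C_*(X)$ is $\DD$--acyclic by (D2), and we are done. So assume that there are at least two colors.

Triangulate $Y$ and order the vertices. By taking the coefficient of $1\in G$ we identify $C^*(Y;\KK)$ with the $\E$--valued cochains $\xi$ on $X$ for which every set $\{g\mid\xi(g^{-1}\sigma)\neq0\}$ is well--ordered. The dual of $E(Y,\la)$ over $\KK$ is isomorphic to
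\[ E^*=\{(\xi,\eta)\in C^*(Y;\KK)^2\mid\eta=\la\xi\mbox{ on }\partial X\}.\]
Its Euler characteristic is $2\chi(Y)-\chi(\partial Y)=0$. We have $H^0(E^*)=0$, and $H^3(E^*)$ is a quotient of $H^3(Y,\partial Y;\KK)^2=H_0(Y;\KK)^2=0$. It remains to show that $H^1(E^*)=0$.

Let $\mathcal A$ be the algebra of all $\E$--valued functions $x$ on the vertices of $X$ with $dx\in C^1(Y;\KK)$. Put
\[ \Lambda=\{dy|_{\partial X}\mid y\in\mathcal A\},\qquad
\mathcal Z_\la=\{x\in\mathcal A\mid\la\,dx|_{\partial X}\in\Lambda\}.\]
Since $X$ is simply connected, the 1--cocycles of $E^*$ are the pairs $(dx,dy)$ with $x,y\in\mathcal A$ and $dy=\la\,dx$ on $\partial X$.

\begin{claim}
For any function $\la$ of the color, $\mathcal Z_\la$ is closed under pointwise products. Moreover $\psi\circ x\in\mathcal Z_\la$ for all $x\in\mathcal Z_\la$ and all functions $\psi:\E\to\E$.
\end{claim}

Let $(dx,dy)$ and $(dx',dy')$ be cocycles of $E^*$. The cocycle $dx\cup dy'-dy\cup dx'$ with coefficients in $\KK\otimes_\E\KK$ vanishes on $\partial Y$. By Lemma \ref{lem:tor} it is a relative coboundary. Apply the $G$--equivariant map
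\[ \KK\otimes_\E\KK\to\KK,\qquad \sum a_gg\otimes\sum a'_gg\mapsto\sum a_ga'_g\,g.\]
This carries the cup product to the ordinary cup product on $X$. So on $X$ we have $dx\cup dy'-dy\cup dx'=d\beta$ for some $\beta\in C^1(Y,\partial Y;\KK)$. Hence
\[ x\cup dy'-y\cup dx'-\beta=dh\quad\mbox{for some }h\in\mathcal A.\]
On $\partial X$ we compute
\[ d(h+yx')=(\la x-y)\cup dx'+\la\,dx\cup x'+y\cup dx'=\la\,d(xx').\]
Thus $xx'\in\mathcal Z_\la$.

For the second statement let $\Omega$ be the support of $dx|_{\partial X}$. The space $\Lambda$ is the kernel of a matrix over $\KK$. Each coefficient of a product of two series with prescribed well--ordered supports is a finite sum. So, for cochains supported in $\Omega$, membership in $\Lambda$ is given by linear equations which each involve finitely many edges. On any finite set of edges $\la\,d(\psi\circ x)$ agrees with $\la\,d(P\circ x)$ for some polynomial $P$. Both are supported in $\Omega$, and the latter lies in $\Lambda$ by the first statement. This proves the claim.

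Now let $(dx,dy)$ be a cocycle of $E^*$. We may assume that $\E$ is uncountable. For all but countably many $\mu\in\E$, the function $z=y-\mu x$ determines $x$, and $\mu$ is not a value of $\la$. On $\partial X$ we have $dx=(\la-\mu)^{-1}dz$, so $z\in\mathcal Z_{1/(\la-\mu)}$. By the claim $x\in\mathcal Z_{1/(\la-\mu)}$, that is,
\[ (\la-\mu)^{-1}dx|_{\partial X}\in\Lambda.\]
Since $\la$ is injective and Cauchy matrices are invertible, the functions $(\la-\mu)^{-1}$ span all functions of the color. So for each $c$ there is a cocycle in $C^1(Y,\partial Y\setminus B_c;\KK)$ which agrees with $dx$ on $B_c$. By Lemma \ref{lem:one} it equals $du_c$ with $u_c\in C^0(Y,\partial Y\setminus B_c;\KK)$.

The pair $u=(\sum u_c,\sum\la(c)u_c)$ lies in $E^0$, and $(dx,dy)-du$ vanishes on $\partial X$. By Lemma \ref{lem:one} again it equals $dw$ for some $w\in C^0(Y;\KK)^2$. As $H^0(\partial Y;\KK)=0$, the cochain $w$ vanishes on $\partial X$, so $w\in E^0$. Hence $H^1(E^*)=0$.
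\end{proof}

\subsection{Arbitrary colorings}
\begin{proof}[Proof of Theorem \ref{thm:acyclic}(2)]
Cut $Y$ along incompressible tori into Seifert and atoroidal parts, and give each new plane a color and an indeterminate of its own. The resulting colorings are taut. Tori are $\DD$--acyclic, so by a Mayer--Vietoris argument it suffices to treat each part. We may therefore assume that all finitely generated subgroups of $G$ are separable \cite{Sc78,Ag13,Wi21}.

Enumerate the pairs of planes. Consider the smallest coloring which identifies those of the first $n$ pairs that have equal colors. It refines the given coloring, so it is taut. The stabilizer of each of its colors acts cocompactly on a connected graph whose vertex stabilizers are surface groups. Hence these stabilizers are finitely generated and separable, and this coloring is the intersection of a descending sequence of finite colorings. By Proposition \ref{prop:taut}(2) we find a finite taut coloring $\sim_n$ which agrees with the given coloring on the first $n$ pairs.

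Let $\la_n$ assign independent indeterminates to the colors of $\sim_n$. The group $G$ acts on $\E_n=\F(\la_n)$ through a finite quotient. Fix a bi--ordered subgroup $\Gamma\subset G$ of finite index. By part (1), $E(Y,\la_n)$ is acyclic over $\E_n((\Gamma))$.

Let $\K$ be a non--principal ultraproduct of these skew fields. The rule $\la(D)\mapsto(\la_n(D))_n$ embeds $\E$ in $\K$ and extends to a homomorphism $\E*\Gamma\to\K$. The boundary matrices of all our complexes are given by the same expressions in group elements and values at planes. Ranks pass to ultraproducts, so $E(Y,\la)$ is acyclic over $\K$. For a subgroup $F\subset\Gamma$, the skew field generated by $\E*F$ lies in the ultraproduct of the $\E_n((F))$. Elements of distinct cosets are independent over it. Hence (D1) applies, and $E(Y,\la)$ is acyclic over $\DD_\Gamma$.
\end{proof}

\section{Proof of Theorems \ref{thm:skew} and \ref{thm:finite}}\label{sec:sharp}

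\subsection{Minimal dual surfaces}
Let $M$ and $A$ be as in Theorem \ref{thm:skew}. A dual surface can be made essential by compressions and deletions \cite{CS83}, and these do not increase $\chi_-$. Choose an essential dual surface $S$ with $\chi_-(S)=\|A\|_T$ and, subject to this, with the fewest components. It is non--empty and $\chi_-(S)=-\chi(S)$. By Proposition \ref{prop:mv}(1) we have to find a representation for which all $E(N)$ and $E'(N)$ are acyclic.

Let $DM\supset DS$ be the doubles along $\partial M$, or $M\supset S$ if $M$ is closed. The group $\pi_1(DM)$ acts on $A$ through the folding map, and $DS$ is an incompressible dual surface. It has least complexity. Indeed, any incompressible dual surface can be isotoped to meet $\partial M$ in essential curves, and then each half is dual to $A$ and contains no disks.

For a piece $N$ of $M$ let $Y$ be the piece of $DM$ containing it. Color each of its planes by the corresponding outgoing edge of $A$.

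\begin{lemma}\label{lem:min}
This coloring is taut. If $M$ is closed, it has at least two colors.
\end{lemma}

\begin{proof}
Let $U$ be a connected monochromatic region which meets $\partial Y$. Since there are no inversions, $U$ touches no component of $DS$ from both sides. Send each component of the preimage of $U$ to the terminal vertex of its color. This gives a dual surface in which $U\cap\partial Y$ is replaced by $\Fr U$. The first statement follows from the minimality of $DS$. The second follows by taking $U=Y$.
\end{proof}

If $\la$ is a function of the oriented edges of $A$, we define $E(N,\la)$ in the same way as $E(Y,\la)$, using the components of $\tilde S$ in place of the planes. The manifold $Y$ equals $N$, or is the double of $N$ along $\pi_1$--injective annuli and tori. The Mayer--Vietoris sequence therefore gives:
\begin{itemize}
\item[($**$)] if $E(Y,\la)$ is $\DD$--acyclic, then so is $E(N,\la)$.
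\end{itemize}

Closed graph manifolds are not covered by (V). For them we use the following lemma, in which a plane is colored by the map $b_e$.

\begin{lemma}\label{lem:graph}
Let $M$ be a closed graph manifold. There is a finite set $\HH\subset\pi\setminus\{1\}$ such that a representation $\a$ of $(\pi,A)$ is sharp provided that
\begin{enumerate}
\item it gives each piece a taut coloring with at least two colors, and
\item $\a(h)-1$ is invertible for all $h\in\HH$.
\end{enumerate}
If $\pi$ is virtually solvable, then $\HH=\emptyset$. Otherwise $\HH$ consists of a regular fiber if $M$ is Seifert fibered, and of curves on the JSJ tori if it is not.
\end{lemma}

\begin{proof}
Over an $I$--bundle whose two ends carry complementary subspaces, the complexes $E$ and $E'$ are acyclic. If $\pi$ is virtually solvable, then every piece is an $I$--bundle and we are done.

Otherwise let $\mathcal T$ be the union of the JSJ tori. Isotope $S$ to be horizontal or vertical in each Seifert piece. Let $\HH$ consist of the regular fibers and the components of $S\cap\mathcal T$. Cut $M$ along $S\cup\mathcal T$ into blocks.

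Suppose that a block $P\subset N$ is an $I$--bundle with $\chi(P)<0$. Let $B$ consist of the components of $\partial N$ which meet $P$, and let $U$ be the union of $P$ and a collar of $B$. Then $\chi_-(\Fr U)=\chi_-(B)+2\chi(P)$. By tautness $U$ is not monochromatic, so the ends of $P$ have different colors.

Every other block is Seifert fibered with regular fiber in $\HH$, and meets $S$ in vertical surfaces. By (2) the block and these surfaces are acyclic, and so are the annuli and tori of $N\cap\mathcal T$. The Mayer--Vietoris sequence shows that $E(N)$ and $E'(N)$ are acyclic.
\end{proof}

If $M$ is a closed graph manifold and $\pi$ is not virtually solvable, then $M$ has a finite regular cover $M'$ of one of two kinds (cf. \cite{AFW15}). Either $M'$ is a circle bundle over an orientable surface of genus at least two, or its JSJ graph is bipartite and its JSJ pieces are products $\Sigma_v\times S^1$ with $\Sigma_v$ of positive genus.

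\subsection{Proof of Theorem \ref{thm:skew}}
Let $\F$ be any field and let $\E=\F(\la_e)$, with one indeterminate for each oriented edge of $A$. The group $\pi$ acts on $\E$. Given a normal subgroup $\Gamma\subset\pi$ of finite index and a homomorphism from $\E*\Gamma$ to a skew field $\K$, put
\[ P=(\E*\pi)\otimes_{\E*\Gamma}\K,\qquad V=P\oplus P,\qquad W_e=\{(v,\la_ev)\mid v\in P\}.\]
Since $\la_e-\la_{e'}$ is invertible for $e\neq e'$, this is a representation of $(\pi,A)$ over $\K$.

If $M$ is not a closed graph manifold, take $\Gamma$ bi--ordered and $\K=\E((\Gamma))$. Then $E(N)$ is acyclic if $E(N,\la)$ is $\DD$--acyclic, and this holds by Lemma \ref{lem:min}, Theorem \ref{thm:acyclic}(2) and ($**$). For $E'(N)$ use the function $e\mapsto\la_{\bar e}$.

If $M$ is a closed graph manifold, we apply Lemma \ref{lem:graph}. Condition (1) holds by Lemma \ref{lem:min}. For (2) it is enough that for each $h\in\HH$ no conjugate of $h^{[\pi:\Gamma]}$ maps to $1\in\K$. If $\pi$ is virtually solvable, take $\Gamma$ poly--$\Z$ and let $\K$ be the Ore field of $\E*\Gamma$. Otherwise let $\Gamma=\pi_1(M')$. For a circle bundle $\Gamma$ is bi--orderable and we take $\K=\E((\Gamma))$.

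In the remaining case the groups of the JSJ pieces are bi--orderable, and their skew fields $\DD$ contain the Ore fields of $\E*\Z^2$ for the adjacent tori. Two skew fields with a common skew subfield embed compatibly in a third, and an isomorphism between skew subfields becomes inner in an extension \cite[Chapter 5]{Co95}. Use the first fact along a maximal tree of the JSJ graph and the second for the other edges. This gives a homomorphism $\E*\Gamma\to\K$ which is injective on the group of each piece. \qed

\subsection{Proof of Theorem \ref{thm:finite}}
For a normal subgroup $\pi'\subset\pi$ of finite index, color the planes by the $\pi'$--orbits of oriented edges. By separability, the intersection of these finite colorings along a cofinal sequence of subgroups is the coloring of Lemma \ref{lem:min}. By Proposition \ref{prop:taut}(2) we can fix $\pi'$ so that every $Y$ receives a taut coloring, with at least two colors if $M$ is closed.

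Let $\F$ be the given field. Choose a finite extension $\E$ and an injection $\la$ from the oriented edges of $A/\pi'$ to $\E$. Let $Q=\pi/\pi'$ and put
\[ V_0=\bigoplus_{q\in Q}\E^2,\qquad W_e=\bigoplus_{q\in Q}\E\cdot(1,\la(q^{-1}e)).\]
With $\pi$ permuting the summands, this is a representation $\a_0$ of $(\pi,A)$. We will find an integral representation $\beta$ of $\pi$ with finite image such that $\a_0\otimes\beta$ is sharp. Restricting scalars to $\F$ then proves the theorem.

Suppose first that $M$ is not a closed graph manifold. Let $C$ be the complex of free $\E[\pi]$--modules whose coinvariants are $\bigoplus_N(E(N)\oplus E'(N))$ for $\a_0$. Over $\pi'$ it is a sum of complexes induced from complexes $E(N,\la')$ with $\la'$ injective on colors. By Theorem \ref{thm:acyclic}(1) and ($**$) it is $\DD$--acyclic.

By (V) and (D3) there are a finite index subgroup $\Gamma'$ and $\psi:\Gamma'\to\Z$ such that $C$ is acyclic over $\E(z)$. For a large prime $n$ it remains acyclic when $z$ is any primitive $n$--th root of unity. Let $g\in\Gamma'$ act on $\Z[\zeta_n]$ by $\zeta_n^{\psi(g)}$, and let $\beta$ be the induced representation of $\pi$. By Shapiro's lemma all $E(N)$ and $E'(N)$ are acyclic for $\a_0\otimes\beta$.

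Now let $M$ be a closed graph manifold. If $\HH=\emptyset$, then $\a_0$ is sharp. Otherwise we adapt the characters of Friedl and Nagel \cite{FN15}.

\begin{claim}
For every large prime $n$ there are a finite cover $M''\to M$ and a homomorphism $\pi_1(M'')\to\Z/n$ which is non--zero on every component of the preimage of every curve in $\HH$.
\end{claim}

If $M'$ is a circle bundle, pull it back to an $n$--fold cover of the base. The Euler number becomes divisible by $n$, so we can send the fiber to $1$.

Otherwise the two fibers on each JSJ torus of $M'$ form a rational basis of its homology. Send the fibers from one class of the bipartition to $1$ and the others to an integer $a$. Choose $a$ so that the resulting homomorphisms to $\Q$ are non--zero on the finitely many curves in question, and reduce them modulo $n$. Let $M''\to M'$ be an $n$--fold cyclic cover which is trivial over the JSJ tori and connected over each piece. It exists because the $\Sigma_v$ have positive genus.

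Homomorphisms on the boundary tori of a product $\Sigma\times S^1$ extend if they agree on the fiber and their sum over $\partial\Sigma$ is zero. In $M''$ each term of this sum occurs $n$ times. So they extend over each piece, and hence over $M''$. This proves the claim.

Let $\beta$ be induced from the resulting action on $\Z[\zeta_n]$. For $h\in\HH$ every eigenvalue of $\beta(h)$ has order divisible by $n$. If $n$ exceeds $|Q|$ and the characteristic, then $1$ is not an eigenvalue of $\a_0(h)\otimes\beta(h)$. Lemma \ref{lem:graph} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:inc}}
If $S$ is compressible, then a compression gives a surface dual to $A_S$ of smaller complexity. By Theorem \ref{thm:bound} the equality cannot hold.

Let $S$ be incompressible. The edge stabilizers of $A_S$ are the groups of embedded $\pi_1$--injective surfaces, and these are separable \cite{PW14}. By Theorem \ref{thm:finite} it remains to show that $\|A_S\|_T=\chi_-(S)$; this also excludes a fixed vertex.

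Let $S'$ be dual to $A_S$ and let $F$ be a component of $S$. The part $S'_F$ of $S'$ which lies over the corresponding orbit of edges lifts to the cover $M_F$ with group $\pi_1(F)$. There it is homologous to $F$ relative to the boundary, because any two equivariant maps $\tilde M\to A_S$ are equivariantly homotopic. Close it up by disks and annuli in the components of $\partial M_F$ which miss $F$. The other components are annuli, each containing one curve of $\partial F$. So a retraction $M_F\to F$ gives a proper map of total degree one from this surface to $F$. Hence $\chi_-(S'_F)\geq\chi_-(F)$, and we sum over $F$. \qed

\section{Examples}\label{sec:ex}

\subsection{A surface which no orientation makes norm minimizing}
Glue three twice--punctured tori along their boundaries, and thicken the result to a book of $I$--bundles $N$ with three boundary components of genus three. Let $M$ be the double of $N$ and let $S=\partial N$. Then $\chi_-(S)=12$. For every orientation, $S$ is homologous to zero or to twice one of its components. So (\ref{fk}) cannot give a bound larger than $8$.

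Let $\pi$ act on $\Q^2$ by a sign character which is $-1$ on the bindings. Assign six distinct lines to the six sides of the components of $S$. The complexes $E$ and $E'$ are acyclic over the pages, whose ends carry complementary lines, and over the bindings, where the character is non--trivial. By Proposition \ref{prop:mv}(1) the torsion has degree $24$, and Theorem \ref{thm:bound} gives the sharp bound $12$.

\subsection{A tree which commutative fields do not see}
Let $H$ be Higman's infinite four--generator group without proper subgroups of finite index \cite{Hi51}. Choose a closed hyperbolic manifold $M$ whose group maps onto a free group of rank eight (cf. \cite{Ag13}), and hence onto $H*H$. Let $A$ be the Bass--Serre tree of this free product. Then $\|A\|_T>0$, since $M$ has no essential spheres or tori.

Let $\a$ be any representation of $(\pi,A)$ over a commutative field. The stabilizer of the subspace $W_e$ is separable in $\pi$, as one sees by reducing the finitely generated ring of coefficients modulo maximal ideals. It contains the kernel of $\pi\to H*H$, so it is all of $\pi$. Thus all edges leaving a vertex have the same $b_e$, and $\a_A=\a$. The torsion therefore has degree zero whenever it is defined. So separability cannot be dropped from Theorem \ref{thm:finite}, even if infinite images are allowed.

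\begin{thebibliography}{AFW15}
\bibitem[Ag08]{Ag08} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008).
\bibitem[Ag13]{Ag13} I. Agol, \emph{The virtual Haken conjecture}, Doc. Math. 18 (2013).
\bibitem[AD15]{AD15} I. Agol and N. Dunfield, \emph{Certifying the Thurston norm via $SL(2,\mathbb C)$--twisted homology}, arXiv:1501.02136.
\bibitem[AFW15]{AFW15} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3--manifold groups}, EMS (2015).
\bibitem[Be16]{Be16} L. B\'enard, \emph{Reidemeister torsion form on character varieties}, arXiv:1612.06237.
\bibitem[Be17]{Be17} L. B\'enard, \emph{Torsion function on character varieties}, arXiv:1711.08781.
\bibitem[BD78]{BD78} G. Bergman and W. Dicks, \emph{Universal derivations and universal ring constructions}, Pacific J. Math. 79 (1978).
\bibitem[Co95]{Co95} P. M. Cohn, \emph{Skew fields}, Cambridge University Press (1995).
\bibitem[CS83]{CS83} M. Culler and P. Shalen, \emph{Varieties of group representations and splittings of 3--manifolds}, Ann. of Math. 117 (1983).
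\bibitem[Ed84]{Ed84} A. Edmonds, \emph{Least area Seifert surfaces and periodic knots}, Topology Appl. 18 (1984).
\bibitem[Fi21]{Fi21} S. Fisher, \emph{Improved algebraic fibrings}, arXiv:2112.00397.
\bibitem[FHS83]{FHS83} M. Freedman, J. Hass and P. Scott, \emph{Least area incompressible surfaces in 3--manifolds}, Invent. Math. 71 (1983).
\bibitem[Fr07]{Fr07} S. Friedl, \emph{Reidemeister torsion, the Thurston norm and Harvey's invariants}, Pacific J. Math. 230 (2007).
\bibitem[FK06]{FK06} S. Friedl and T. Kim, \emph{The Thurston norm, fibered manifolds and twisted Alexander polynomials}, Topology 45 (2006).
\bibitem[FK13]{FK13} S. Friedl and T. Kim, \emph{Taut sutured manifolds and twisted homology}, Math. Res. Lett. 20 (2013).
\bibitem[FN15]{FN15} S. Friedl and M. Nagel, \emph{Twisted Reidemeister torsion and the Thurston norm: graph manifolds and finite representations}, Illinois J. Math. 59 (2015).
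\bibitem[FV15]{FV15} S. Friedl and S. Vidussi, \emph{The Thurston norm and twisted Alexander polynomials}, J. Reine Angew. Math. 707 (2015).
\bibitem[Ga83]{Ga83} D. Gabai, \emph{Foliations and the topology of 3--manifolds}, J. Differential Geom. 18 (1983).
\bibitem[Hi51]{Hi51} G. Higman, \emph{A finitely generated infinite simple group}, J. London Math. Soc. 26 (1951).
\bibitem[Hu70]{Hu70} I. Hughes, \emph{Division rings of fractions for group rings}, Comm. Pure Appl. Math. 23 (1970).
\bibitem[JZ21]{JZ21} A. Jaikin-Zapirain, \emph{The universality of Hughes--free division rings}, Selecta Math. 27 (2021).
\bibitem[JM87]{JM87} D. Johnson and J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, Progr. Math. 67 (1987).
\bibitem[Ki20]{Ki20} D. Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. 33 (2020).
\bibitem[Kit14]{Kit14} T. Kitayama, \emph{Twisted Alexander polynomials and incompressible surfaces given by ideal points}, arXiv:1412.4483.
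\bibitem[Le74]{Le74} J. Lewin, \emph{Fields of fractions for group algebras of free groups}, Trans. Amer. Math. Soc. 192 (1974).
\bibitem[Li13]{Li13} Y. Liu, \emph{Virtual cubulation of nonpositively curved graph manifolds}, J. Topol. 6 (2013).
\bibitem[Mc02]{Mc02} C. McMullen, \emph{The Alexander polynomial of a 3--manifold and the Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\bibitem[PW14]{PW14} P. Przytycki and D. Wise, \emph{Separability of embedded surfaces in 3--manifolds}, Compos. Math. 150 (2014).
\bibitem[PW18]{PW18} P. Przytycki and D. Wise, \emph{Mixed 3--manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018).
\bibitem[Sch03]{Sch03} A. Schrijver, \emph{Combinatorial optimization}, Springer (2003).
\bibitem[Sc78]{Sc78} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978).
\bibitem[Th86]{Th86} W. Thurston, \emph{A norm for the homology of 3--manifolds}, Mem. Amer. Math. Soc. 339 (1986).
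\bibitem[Wi21]{Wi21} D. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209 (2021).
\end{thebibliography}

\end{document}
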